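# Quasi-shuffle Products and Taylor's Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hoffman's theorem that his exponential map is an isomorphism from the shuffle Hopf algebra onto the quasi-shuffle Hopf algebra. Let $D$ be the operator that turns the first letter of a word into a scalar. Then $e^D$ preserves the shuffle product, $1+D$ preserves the quasi-shuffle product, and Hoffman's map intertwines the two. The theorem follows by induction on length. Nothing is assumed about the quasi-shuffle product beyond its defining recursion, so its associativity, its commutativity and its compatibility with deconcatenation are consequences of the proof.

## 1. Introduction

Let $k$ be a field of characteristic zero and $A$ a set of letters. Suppose the vector space $kA$ has a commutative, associative bilinear product $[\cdot,\cdot]$. The quasi-shuffle product on $\mathfrak A=k\langle A\rangle$ is the bilinear operation $*$ that has the empty word $1$ as its identity and satisfies
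$$
au*bv=a(u*bv)+b(au*v)+[a,b](u*v) \tag{1}
$$
for letters $a,b$ and words $u,v$. Omitting the last term gives the shuffle product $ш$. Together with the deconcatenation coproduct $\Delta$, the shuffle product makes $\mathfrak A$ a Hopf algebra.

The main result of Hoffman's paper [11, Theorems 2.5 and 3.3] is that an explicit map $\exp$ is a Hopf algebra isomorphism from $(\mathfrak A,ш,\Delta)$ onto $(\mathfrak A,*,\Delta)$. In [11] the field lies in $\mathbf C$, the set $A$ is graded and locally finite, and $[a,b]$ is zero or a letter of degree $|a|+|b|$. These restrictions are known to be unnecessary [7, 12], and we do not impose them. The isomorphism is also attributed to Newman and Radford [14]; see [10].

Several proofs are known. Hoffman describes the terms that can occur in $\exp(u\,ш\,v)$ and in $\exp(u)*\exp(v)$, and counts the ways each one arises. Foissy, Patras and Thibon [7] do the same. A second method uses the universal property of the quasi-shuffle bialgebra [5, Proposition 3.5]; for quasi-symmetric functions, see [1] and [10, Example 2.8]. Its final computation is very short, but one must first prove that $*$ is compatible with $\Delta$ and that coalgebra maps into $\mathfrak A$ are determined by their projections to $kA$. A third method obtains the inverse of $\exp$ from the Eulerian idempotent [2, 6], and again starts from the Hopf algebra structure.

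Our proof needs neither an expansion of the two products nor any structure theory. We enlarge the scalars so that each letter $a$ has a scalar copy $t_a$, with $t_at_b=t_{[a,b]}$, and we put $D(aw)=t_aw$. The definitions of $ш$, $*$ and $\exp$ then become the three statements
$$
D\text{ is a derivation of }ш,\qquad 1+D\text{ preserves }*,\qquad (1+D)\circ\exp=\exp\circ\, e^D .
$$
The exponential of a derivation is multiplicative, and a few lines of induction transfer this property to $\exp$ (Theorem 2.3). The same operator gives the inverse of $\exp$. In §3 we deduce the Hopf algebra isomorphism (Theorem 3.1), the antipode, and freeness on the Lyndon words. The separate inductions by which [11, Theorems 2.1 and 3.1] verify the bialgebra axioms for $*$ are thus not needed. In §4 we interpret $D$ in two examples, one of which explains the title.

Some of the ingredients are familiar. Deleting a fixed initial letter is a classical derivation of the shuffle product, and comparing such derivatives is a standard way to prove identities; see [3], which also treats the infiltration product. Operators $D$ with $1+D$ multiplicative are the differential operators of weight one of Guo and Keigher [9]. The recursion (3) below appears in Hoffman and Ihara [12, §4]. Closest in spirit are the passage between group-like and primitive generating series of noncommutative symmetric functions [8, 13], and the use of $\exp$ in [4] to compare iterated sums with iterated integrals. The step we add is to assemble the deletions into one operator that can be iterated, and whose powers produce the brackets in $\exp$.

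## 2. The algebra isomorphism

Write $\ell(w)$ for the length of a word $w$, and $\epsilon(x)$ for the coefficient of the empty word in $x\in\mathfrak A$. If $w$ is a nonempty word, let $[w]\in kA$ be the product of its letters under $[\cdot,\cdot]$. Following [11], we attach to a series $f=c_1s+c_2s^2+\cdots\in sk[[s]]$ the linear map $\Psi_f:\mathfrak A\to\mathfrak A$ with $\Psi_f(1)=1$ and
$$
\Psi_f(w)=\sum_{w=w_1\cdots w_l}c_{\ell(w_1)}\cdots c_{\ell(w_l)}\,[w_1]\cdots[w_l], \tag{2}
$$
where the sum is over all factorizations of $w$ into nonempty words. Sorting these by their first factor gives, for $n\ge1$,
$$
\Psi_f(a_1\cdots a_n)=\sum_{i=1}^n c_i\,[a_1\cdots a_i]\,\Psi_f(a_{i+1}\cdots a_n). \tag{3}
$$
Hoffman's maps are
$$
\exp=\Psi_{e^s-1}\qquad\text{and}\qquad\log=\Psi_{\log(1+s)},
$$
for which $c_i=1/i!$ and $c_i=(-1)^{i-1}/i$ respectively. From (1) and (2) we have
$$
\epsilon(x*y)=\epsilon(x\,ш\,y)=\epsilon(x)\epsilon(y),\qquad \epsilon(\Psi_f(x))=\epsilon(x). \tag{4}
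$$

Let $R=k\oplus kA$ be the commutative ring obtained by adjoining an identity to $(kA,[\cdot,\cdot])$. We write $t_a$ for an element $a\in kA$ regarded as a member of $R$, so that $t_at_b=t_{[a,b]}$. Let $R\langle A\rangle\supset\mathfrak A$ be the free $R$-module on the words. Extend $ш$ and $*$ to it $R$-bilinearly, and extend each $\Psi_f$ $R$-linearly. Define an $R$-linear operator $D$ on $R\langle A\rangle$ by
$$
D(1)=0,\qquad D(aw)=t_aw
$$
for letters $a$ and words $w$. By linearity the second formula holds for all $a\in kA$ and $w\in R\langle A\rangle$. Since $D$ shortens words, every power series in $D$ is a well-defined operator.

The elements $t_aw$, with $a$ a letter and $w$ a word, are linearly independent over $k$. Hence
$$
\text{if } x\in\mathfrak A,\quad \epsilon(x)=0\quad\text{and}\quad Dx=0,\quad\text{then } x=0. \tag{5}
$$

**Lemma 2.1.** *For $x,y\in R\langle A\rangle$ and $f\in sk[[s]]$,*

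(i) $(1+D)(x*y)=(1+D)x*(1+D)y$;

(ii) $e^D(x\,ш\,y)=e^Dx\,ш\,e^Dy$;

(iii) $D\Psi_f=\Psi_f\,f(D)$. *In particular,* $(1+D)\circ\exp=\exp\circ\,e^D$.

*Proof.* Applying $D$ to (1) gives
$$
D(au*bv)=t_a(u*bv)+t_b(au*v)+t_at_b(u*v).
$$
Thus $D(x*y)=Dx*y+x*Dy+Dx*Dy$ for nonempty words $x,y$. This is trivial if either word is empty, so it holds for all $x,y$ by bilinearity. Adding $x*y$ to both sides gives (i).

For $ш$ the third term is absent, so $D$ is a derivation. Summing Leibniz's formula
$$
\frac{D^n}{n!}(x\,ш\,y)=\sum_{i+j=n}\frac{D^ix}{i!}\,ш\,\frac{D^jy}{j!}
$$
over $n$ gives (ii).

Finally, $D^i(a_1\cdots a_n)$ equals $t_{[a_1\cdots a_i]}\,a_{i+1}\cdots a_n$ for $1\le i\le n$, and is zero for $i>n$. So applying $D$ to (3) gives (iii) on nonempty words, and both sides of (iii) kill the empty word. ∎

The next statement is known [7; 12, §3], and it contains the inversion formula of [11, Lemma 2.4]. We derive it from (iii).

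**Lemma 2.2.** *For $f,g\in sk[[s]]$ we have $\Psi_f\Psi_g=\Psi_{f\circ g}$.*

*Proof.* Put $h=f\circ g$ and $T=\Psi_f\Psi_g-\Psi_h$. Iterating (iii) gives $f(D)\Psi_g=\Psi_g\,h(D)$, and therefore $DT=T\,h(D)$. Let $w$ be a word, and assume inductively that $T$ kills all shorter words. Since $h(D)w$ is an $R$-linear combination of such words, $DTw=0$. Now $Tw\in\mathfrak A$, so $Tw=0$ by (4) and (5). ∎

**Theorem 2.3.** *The map $\exp:\mathfrak A\to\mathfrak A$ is bijective with inverse $\log$, and*
$$
\exp(x\,ш\,y)=\exp(x)*\exp(y)\qquad\text{for all }x,y\in\mathfrak A .
$$

*Proof.* Since $\Psi_s$ is the identity, the first assertion follows from Lemma 2.2. For the second, consider the $R$-bilinear map
$$
B(x,y)=\exp(x\,ш\,y)-\exp(x)*\exp(y)
$$
on $R\langle A\rangle$. We show that $B(u,v)=0$ for all words $u,v$, by induction on $\ell(u)+\ell(v)$. By Lemma 2.1,
$$
(1+D)B(u,v)=\exp(e^Du\,ш\,e^Dv)-\exp(e^Du)*\exp(e^Dv)=B(e^Du,e^Dv).
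$$
Now $e^Du$ is $u$ plus an $R$-linear combination of shorter words, and likewise for $v$. By the induction hypothesis, the right-hand side is therefore $B(u,v)$. So $DB(u,v)=0$. Since $B(u,v)\in\mathfrak A$, it vanishes by (4) and (5). ∎

*Remark.* Statement (5) would be false with coefficients in $R$, since $D(t_ba-t_ab)=0$. We have applied it only to $Tw$ and $B(u,v)$, whose coefficients lie in $k$. The commutativity and associativity of $[\cdot,\cdot]$ enter through the fact that $R$ is a commutative ring.

## 3. The Hopf algebra isomorphism

Deconcatenation is the linear map given on words by $\Delta(w)=\sum_{uv=w}u\otimes v$. As in [11], we take as known that $(\mathfrak A,ш,\Delta)$ is a commutative Hopf algebra with counit $\epsilon$ and antipode $w\mapsto(-1)^{\ell(w)}\bar w$, where $\bar w$ is $w$ read backwards [16, Chapter 1]. This fact was not used in §2.

**Theorem 3.1.** *$(\mathfrak A,*,\Delta)$ is a commutative Hopf algebra, and*
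$$
\exp:(\mathfrak A,ш,\Delta)\longrightarrow(\mathfrak A,*,\Delta)
$$
*is an isomorphism of Hopf algebras with inverse $\log$. If $A$ is graded and $[\cdot,\cdot]$ adds degrees, it is an isomorphism of graded Hopf algebras.*

*Proof.* Compatibility of $\exp$ with $\Delta$ is seen directly, as in [11]. Applying $\Delta$ to (2) cuts each term $[w_1]\cdots[w_l]$ after its $j$th factor, for $0\le j\le l$. Choosing a factorization of $w$ and such a cut is the same as writing $w=uv$ and choosing factorizations of $u$ and of $v$, and the coefficients agree. Hence $\Delta\Psi_f=(\Psi_f\otimes\Psi_f)\Delta$.

Together with (4) and Theorem 2.3, this shows that $\exp$ is a linear bijection that carries $ш$ to $*$ and preserves $1$, $\Delta$ and $\epsilon$. Every axiom of a commutative Hopf algebra therefore passes from $(\mathfrak A,ш,\Delta)$ to $(\mathfrak A,*,\Delta)$, and $\exp$ is an isomorphism between them.

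In the graded case, each nonzero term of (2) has the same degree as $w$. So $\exp$ and $\log$ preserve degrees, and the grading is transported too. ∎

For completeness we recover the closed formula for the antipode [11, Theorem 3.2] and the polynomial generators [11, Theorem 2.6]. The composition of series in the next proof also occurs in [12, §3].

**Corollary 3.2.** *The antipode of $(\mathfrak A,*,\Delta)$ is given on nonempty words by*
$$
S(w)=(-1)^{\ell(w)}\sum_{\bar w=w_1\cdots w_l}[w_1]\cdots[w_l],
$$
*where the sum is over factorizations of $\bar w$ into nonempty words.*

*Proof.* The shuffle antipode sends $w$ to $\Psi_{-s}(\bar w)$, and reversal commutes with every $\Psi_f$ by (2). So Theorem 3.1 and Lemma 2.2 give
$$
S(w)=(\exp\circ\,\Psi_{-s}\circ\log)(\bar w)=\Psi_{-s/(1+s)}(\bar w).
$$
The series $-s/(1+s)$ has $c_i=(-1)^i$. ∎

Now fix a total order on $A$. A Lyndon word is a nonempty word that is lexicographically smaller than each of its proper nonempty suffixes. Radford's theorem [15; 16, Chapter 6] states that $(\mathfrak A,ш)$ is the polynomial algebra on the set $L$ of Lyndon words.

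**Corollary 3.3.** *Each of the sets $\exp(L)$ and $L$ freely generates the commutative algebra $(\mathfrak A,*)$.*

*Proof.* For $\exp(L)$, combine Radford's theorem with Theorem 3.1. For $L$, induction on (1) shows that $u*v$ is $u\,ш\,v$ plus a combination of words of length less than $\ell(u)+\ell(v)$. So a $*$-monomial in Lyndon words of total length $n$ equals the corresponding $ш$-monomial plus shorter words. By Radford's theorem, these $ш$-monomials form a basis for the span of the words of length $n$. By induction on $n$, the $*$-monomials of total length at most $n$ form a basis for the span of the words of length at most $n$. ∎

## 4. Examples

The following examples illustrate the operator $D$ and are not used in the proofs.

*Example 1.* Take $A=\{z_1,z_2,\dots\}$ with $[z_i,z_j]=z_{i+j}$. Then $R=k[t]$, with $t_{z_i}=t^i$. As in [11, §6], identify the word $z_{i_1}\cdots z_{i_l}$ with the quasi-symmetric function
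$$
\sum_{n_1<\dots<n_l}x_{n_1}^{i_1}\cdots x_{n_l}^{i_l},
$$
so that $*$ becomes the product of power series. The operator $1+D$ sends $F(x_1,x_2,\dots)$ to $F(t,x_1,x_2,\dots)$. Lemma 2.1(i) says that inserting a new first variable respects products.

*Example 2.* Take a single letter $a$ with $[a,a]=a$, and specialize $t_a$ to $1$. Define linear bijections $\alpha,\beta:\mathfrak A\to k[x]$ by
$$
\alpha(a^n)=\frac{x^n}{n!},\qquad \beta(a^n)=\binom xn .
$$
Under $\alpha$ the operator $D$ becomes $d/dx$, while under $\beta$ it becomes the difference operator $p(x)\mapsto p(x+1)-p(x)$. Comparing coefficients of $s^n$ in $e^{xs}=\sum_l\binom xl(e^s-1)^l$ shows that $\alpha=\beta\circ\exp$. So in this case the identity $(1+D)\circ\exp=\exp\circ\,e^D$ is Taylor's formula
$$
p(x+1)=\sum_{n\ge0}\frac{p^{(n)}(x)}{n!}.
$$
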